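\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calO}{\mathcal O}
\newcommand{\frakl}{\mathfrak l}
\newcommand{\Kbar}{K^{\textup{al}}}
\newcommand{\tors}{\textup{tors}}
\newcommand{\led}{\leqslant d}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
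\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{cons}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Prescribing torsion and dual torsion]{On prescribing the torsion of an abelian variety and of its dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the torsion of low degree on a geometrically simple abelian variety over a number field and on its dual can be prescribed arbitrarily and independently, in every sufficiently large dimension. The proof transfers the $n$-torsion, the dual $n$-torsion, and the polarization kernel of any abelian variety to one with no extra endomorphisms. In contrast, we prove that polarization kernels obey a reciprocity law. It yields two-dimensional mod $\ell$ Galois representations over $\Q$ with cyclotomic determinant that are not the kernel of a polarization in any dimension.
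\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}

Throughout, $K$ is a number field and $\Gal_K=\Gal(\Kbar\,|\,K)$. An abelian variety $A$ over $K$ is isogenous to its dual $A^\vee$, so the Galois modules $A[n]$ and $A^\vee[n]$ have the same composition factors. Frei--Honigs--Voight \cite{FHV} showed that they can nevertheless differ. For each prime $\ell\leqslant 7$, they glued two elliptic curves to obtain abelian surfaces over $\Q$ with $A[\ell]\not\simeq A^\vee[\ell]$.

This leaves the question of what relations do hold between the torsion of $A$ and that of $A^\vee$. One might expect strong relations when $A$ is far from being a product. We call $A$ \defi{typical} if $\End(A_{\Kbar})=\Z$; a typical abelian variety is geometrically simple. We study three inverse problems for typical $A$. Which pairs of Galois modules occur as the torsion of low degree on $A$ and $A^\vee$? Which modules are direct summands of $A[n]$? And which are kernels of polarizations $A\to A^\vee$?

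For a torsion Galois module $M$ and $d\geqslant 1$, let $M^{\led}$ be the submodule generated by the elements whose orbit has size at most $d$. We write $A^{\led}$ for $(A(\Kbar)_{\tors})^{\led}$. This finite module determines $A(K')_{\tors}$ whenever $[K':K]\leqslant d$.

\subsection{Results}

The first problem has the simplest possible answer: every pair occurs.

\begin{thm}\label{thm:pairs}
Let $M$ and $N$ be finite $\Gal_K$-modules and let $d\geqslant\max(\#M,\#N)$. For every sufficiently large $g$, there are infinitely many typical abelian varieties $A$ of dimension $g$ over $K$, no two geometrically isogenous, such that
\[ A^{\led}\simeq M\quad\text{and}\quad (A^\vee)^{\led}\simeq N. \]
In particular, any two finite abelian groups occur as $A(K)_{\tors}$ and $A^\vee(K)_{\tors}$.
\end{thm}

We deduce this from a general statement, which says that whatever happens at a finite level on some abelian variety also happens on a typical one.

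\begin{thm}\label{thm:transfer}
Let $(B,\mu)$ be a nonzero polarized abelian variety over $K$ and let $n,d\geqslant 1$. For every sufficiently large $g$, there are infinitely many typical polarized abelian varieties $(A,\lambda)$ of dimension $g$ over $K$, no two geometrically isogenous, with the following properties.
\begin{enumerate}[\upshape (a)]
\item There is a Galois module $W$ such that
\[ A[n]\simeq B[n]\oplus W\quad\text{and}\quad A^\vee[n]\simeq B^\vee[n]\oplus W, \]
and $W/\ell W$ is absolutely irreducible for every prime $\ell\mid n$.
\item There is an isomorphism $\ker\lambda\simeq\ker\mu$ that inverts the commutator pairing.
\item $A^{\led}\simeq B^{\led}$ and $(A^\vee)^{\led}\simeq (B^\vee)^{\led}$.
\end{enumerate}
\end{thm}

These varieties are fibers of a family over an open subset of $\PP^1_K$, isogenous to the vanishing part of the Jacobian of a Lefschetz pencil. Such pencils are a classical source of large monodromy, and Qiu \cite{Qiu} recently used them to obtain Jacobians with a prescribed isogeny factor and an absolutely simple complement. The point here is integral. We choose a lattice halfway between the vanishing lattice and its dual, and this choice makes $B[n]$ split off.

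Theorem~\ref{thm:transfer} also settles the second problem.

\begin{cor}\label{cor:summand}
Let $M$ be a $\Gal_K$-module that is free of finite rank over $\Z/n\Z$. The following are equivalent.
\begin{enumerate}[\upshape (i)]
\item $M$ is a direct summand of $A[n]$ for some typical abelian variety $A$ over $K$.
\item $M$ lifts to a $\Gal_K$-module that is free over $\Z/n^2\Z$.
\end{enumerate}
\end{cor}

The third problem behaves differently. A \defi{symplectic module} is a finite Galois module $D$ with a perfect, alternating, equivariant pairing to the roots of unity. A \defi{Lagrangian} in $D$ is a Galois submodule equal to its own orthogonal complement. The kernel of a polarization is a symplectic module, and the results above suggest that every symplectic module should arise once the dimension is large. This turns out to be false.

\begin{thm}\label{thm:kernels}
The following statements hold.
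\begin{enumerate}[\upshape (a)]
\item Let $D$ be a symplectic $\Gal_K$-module of odd order that has a Lagrangian. In every sufficiently large dimension, $D$ is the kernel of a polarization on a typical abelian variety over $K$.
\item For a set of primes $\ell$ of density $1/4$, there is a symplectic $\Gal_\Q$-module killed by $\ell$ that is not isomorphic, even as a Galois module, to the kernel of any polarization on any abelian variety over $\Q$. For a set of primes of density $1/108$, it can be taken to be two-dimensional over $\F_\ell$.
\end{enumerate}
\end{thm}

Dieulefait \cite{Dieulefait}, Calegari \cite{Calegari}, and Chidambaram \cite{Chidambaram} found symplectic modules that are not of the form $A[\ell]$. In their setting the module determines the dimension of $A$, whereas (b) excludes all dimensions at once. Howe \cite{Howe96,Howe01} and Silverberg--Zarhin \cite{SZ} found constraints on polarizations within a given isogeny class. We use their idea of counting composition factors modulo $2$, but our obstruction applies to all isogeny classes simultaneously. It comes from a reciprocity law (Theorem~\ref{thm:reciprocity}) with values in the class group of a real cyclotomic field.

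\subsection{Applications}

By Mukai \cite{Mukai}, $A$ and $A^\vee$ are derived equivalent, and it was observed in \cite{FHV} that the Mordell--Weil group is therefore not a derived invariant. Theorem~\ref{thm:pairs} shows that the torsion subgroup of a variety's Mordell--Weil group imposes no condition at all on that of a Fourier--Mukai partner, even among typical abelian varieties.

Frei--Honigs--Voight also ask \cite[\S 3.2]{FHV} when a family of abelian varieties over an open subset of projective space can have a given minimal polarization degree. We show that every degree occurs over $\PP^1_\Q$ in all large dimensions (Corollary~\ref{cor:types}). Finally, for every prime $\ell$ we obtain typical $A$ such that $A[\ell]\simeq A^\vee[\ell]$ over each completion of $K$ but not over $K$ (Proposition~\ref{prop:hasse}).

\subsection{Contents}

Section~\ref{sec:constructions} contains the construction and the proofs of Theorems~\ref{thm:pairs} and~\ref{thm:transfer} and Corollary~\ref{cor:summand}. Section~\ref{sec:kernels} proves the reciprocity law and Theorem~\ref{thm:kernels}. Section~\ref{sec:further} treats the applications and indicates what remains open.

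\section{Constructions and computations}\label{sec:constructions}

We first build a family from $(B,\mu)$ and recall how to specialize it. We then compute its torsion and that of its dual by comparing lattices in homology.

\subsection{Construction of the abelian varieties}\label{sec:construction}

Fix $(B,\mu)$, $n$, and $d$ as in Theorem~\ref{thm:transfer}, and put $b=\dim B$. Fix an embedding $\Kbar\subset\C$. Let $\Lambda=H_1(B(\C),\Z)$, with the Riemann form $\langle\,,\rangle$ of $\mu$. We use $\mu$ to identify $H_1(B^\vee(\C),\Z)$ with the dual lattice $\Lambda^\vee\supseteq\Lambda$.

Choose a very ample line bundle $\mathcal L$ on $B$, defined over $K$, that induces a multiple of $\mu$. Let $h$ be the class of $\mathcal L\boxtimes\calO(1)$ on $B\times\PP^2$. By Bertini's theorem, there is a smooth surface $S_0\subset B\times\PP^2$ over $K$ that contains three given $K$-points and is a complete intersection of $b$ divisors in a large multiple of $h$. Let $S$ be its blowup at these points, with exceptional curves $R_1,R_2,R_3$. The Lefschetz hyperplane theorem gives $H_1(S(\C),\Z)=\Lambda$.

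For positive integers $j_1,j_2,j_3$ and $a>j_1+j_2+j_3$, the class
\begin{equation}\label{eq:class}
ah-j_1R_1-j_2R_2-j_3R_3
\end{equation}
is very ample on $S$. Indeed, it is a combination with positive coefficients of the base point free classes $h$ and $h-R_i$, and the four corresponding morphisms together embed $S$. Choose a Lefschetz pencil over $K$ in this class. Let $C$ be its generic member, a curve over $K(t)$, and embed $K(t)$ in $\C$. Put $H=H_1(C(\C),\Z)$, with its unimodular Riemann form $(\,,)$. The map $C\to B$ induces a homomorphism from the Jacobian of $C$ to $B$, and hence a map $f\colon H\to\Lambda$. Let $V=\ker f$.

We use the following standard facts; see Voisin \cite[Chapters 2 and 3]{Voisin} for the first two and Deligne \cite[Th\'eor\`eme 5.10]{Deligne} for the third.
\begin{enumerate}[(L1)]
\item The map $f$ is surjective, and $V$ is generated by the vanishing cycles.
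\item The geometric monodromy group $\Gamma$ permutes the vanishing cycles transitively up to sign. For each vanishing cycle $\delta$, it contains the transvection $x\mapsto x+(x,\delta)\delta$.
\item The image of $\Gamma$ is Zariski dense in $\Sp(V_\Q)$.
\end{enumerate}
By (L1), the kernel of the map from the Jacobian to $B$ is an abelian variety $P$ over $K(t)$ with homology $V$. Let $V^\vee\subset V_\Q$ be the dual lattice of $V$, and let $f^t\colon\Lambda_\Q\to H_\Q$ be the adjoint of $f$.

\begin{lem}\label{lem:m}
There is $m_0\in\Q_{>0}$, independent of $a$ and the $j_i$, such that $ff^t=am_0$.
\end{lem}

\begin{proof}
The curves $R_i$ are contracted in $B$. So the pushforward of $[C]$ to $B$ is $a$ times a fixed nonzero multiple of $c_1(\mathcal L)^{b-1}$. In a symplectic basis of $\Lambda_\Q$, one sees that the form $(\alpha,\beta)\mapsto\int_B\alpha\wedge\beta\wedge c_1(\mathcal L)^{b-1}$ on $H^1(B(\C),\Q)$ is a nonzero multiple of the form dual to $\langle\,,\rangle$. Hence $(f^tx,f^ty)=am_0\langle x,y\rangle$ for a constant $m_0\in\Q^\times$. Since $f^t$ is complex linear and both pairings are Riemann forms, $m_0>0$.
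\end{proof}

Fix positive integers $a_0,r_0$ such that $a_0m_0=r_0^2$ and
\begin{equation}\label{eq:r}
n\cdot\deg\mu\cdot\#B^{\led}\cdot\#(B^\vee)^{\led}\quad\text{divides}\quad r_0.
\end{equation}
From now on we take $a=a_0s^2$ and $r=r_0s$ for a positive integer $s$, so that $ff^t=r^2$.

\begin{lem}\label{lem:dimension}
For every sufficiently large $g$, we can choose $s,j_1,j_2,j_3$ so that $\dim P=g$.
\end{lem}

\begin{proof}
By adjunction, $\dim P=\gamma(a)-\sum_i\binom{j_i}{2}$, where $\gamma$ is a quadratic polynomial with positive leading coefficient. Take the least $s$ with $\gamma(a_0s^2)\geqslant g$. Then $\gamma(a_0s^2)-g=O(s^3)$. By Gauss, this difference is a sum of three triangular numbers $\binom{j_i}{2}$ with $j_i\geqslant 1$. Since $j_i=O(s^{3/2})$, we have $j_1+j_2+j_3<a_0s^2$ when $g$ is large.
\end{proof}

We make such a choice, with $g>b+d$.

\begin{lem}\label{lem:discriminant}
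There is a surjection $\pi\colon V^\vee\to r^{-1}\Lambda/r\Lambda^\vee$ with kernel $V$ such that
\begin{equation}\label{eq:pairing}
(x,y)\equiv-\langle\pi x,\pi y\rangle\pmod{\Z}.
\end{equation}
The induced isomorphism is $\Gal_{K(t)}$-equivariant, where $V^\vee/V$ is viewed as a subgroup of $P_{\tors}$.
\end{lem}

\begin{proof}
The orthogonal projection $H_\Q\to V_\Q$ is $\operatorname{pr}=1-r^{-2}f^tf$. Since $H$ is unimodular and $V$ is primitive, $\operatorname{pr}(H)=V^\vee$. Since $f$ is surjective, $f^tx\in H$ if and only if $x\in\Lambda^\vee$. So the kernel of $\operatorname{pr}$ on $H$ is $f^t\Lambda^\vee$, and we get isomorphisms
\[ V^\vee/V\xleftarrow{\ \operatorname{pr}\ }H/(V+f^t\Lambda^\vee)\xrightarrow{\ r^{-1}f\ }r^{-1}\Lambda/r\Lambda^\vee. \]
These define $\pi$. They are equivariant because $\operatorname{pr}$ and $r^{-1}f$ are rational multiples of homomorphisms defined over $K(t)$. Finally, \eqref{eq:pairing} follows from the identity
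\[ (\operatorname{pr}z,\operatorname{pr}z')=(z,z')-\langle r^{-1}fz,r^{-1}fz'\rangle\qquad(z,z'\in H).\qedhere \]
\end{proof}

\begin{cons}\label{cons}
Let $L=\pi^{-1}(\Lambda/r\Lambda^\vee)$, and let $\calA$ be the quotient of $P$ by the Galois-stable subgroup $L/V$.
\end{cons}

Thus $\calA$ is an abelian variety of dimension $g$ over $K(t)$ with homology $L$. By \eqref{eq:pairing}, the dual lattice is $L^\vee=\pi^{-1}(\Lambda^\vee/r\Lambda^\vee)$, which contains $L$. So $(\,,)$ defines a polarization $\lambda$ on $\calA$, the homology of $\calA^\vee$ is $L^\vee$, and
\begin{equation}\label{eq:kernel}
\ker\lambda=L^\vee/L\simeq\Lambda^\vee/\Lambda=\ker\mu.
\end{equation}
This isomorphism inverts the commutator pairing, again by \eqref{eq:pairing}.

\subsection{Background on Hilbert irreducibility}

Let $\mathcal Y$ be an abelian scheme over a dense open subset $U\subseteq\A^k_K$; we write $\mathcal Y$ for its generic fiber as well. For $u\in U(K)$, specialization identifies the torsion of $\mathcal Y$ with that of $\mathcal Y_u$, and $\Gal_K$ acts through a decomposition group at $u$.

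\begin{lem}\label{lem:HIT}
Let $n,d\geqslant 1$. Outside any given thin set, there is $u\in U(K)$ such that:
\begin{enumerate}[\upshape (i)]
\item the Galois images on $\mathcal Y[n]$ and $\mathcal Y_u[n]$ are equal; and
\item specialization identifies $\mathcal Y^{\led}$ with $\mathcal Y_u^{\led}$, and $(\mathcal Y^\vee)^{\led}$ with $(\mathcal Y_u^\vee)^{\led}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $u_0\in U(K)$. By spreading out, there are finite places $v_1,v_2$ of different residue characteristics such that $\mathcal Y_u$ has good reduction at both whenever $u$ is close to $u_0$ at both. At a place of good reduction, reduction is injective on torsion of order prime to the residue characteristic. By the Weil bounds, there is therefore an integer $c$, independent of such $u$, that kills every torsion point of degree at most $d$ on $\mathcal Y_u$ or $\mathcal Y_u^\vee$. Orbits can only shrink under specialization, so $c$ also kills $\mathcal Y^{\led}$ and $(\mathcal Y^\vee)^{\led}$.

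It now suffices that the Galois image on $(\mathcal Y\times\mathcal Y^\vee)[cn]$ be preserved. This holds outside a thin set, and the complement of a thin set is dense in $U(K_{v_1})\times U(K_{v_2})$; see Serre \cite[Chapter 3]{SerreTopics}.
\end{proof}

\begin{lem}\label{lem:typical}
Suppose that the geometric monodromy of $\mathcal Y$ is Zariski dense in the symplectic group, and let $Y'$ be an abelian variety over $K$. For $u$ outside a thin set, $\mathcal Y_u$ is typical and has no nonzero homomorphism to $Y'$ over $\Kbar$.
\end{lem}

\begin{proof}
The Galois image on $V_2\mathcal Y\oplus V_2Y'$ is a compact $2$-adic Lie group. By Serre \cite[\S 10.6]{SerreMW}, it is unchanged under specialization outside a thin set. It contains the geometric monodromy group, which acts trivially on $V_2Y'$. A homomorphism defined over $\Kbar$ commutes with a finite index subgroup of this group. Such a subgroup is still Zariski dense in $\Sp(V_2\mathcal Y)$, and both claims follow.
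\end{proof}

\subsection{Computation of the Galois action on \texorpdfstring{$\calA$}{A} and its dual}

For $c\geqslant 1$, put $W_c=V/(V\cap cV^\vee)$. This is the image of $P[c]$ in $P^\vee[c]$, so it is a Galois module.

\begin{lem}\label{lem:irreducible}
For every prime $\ell$, the $\F_\ell[\Gamma]$-module $W_\ell$ is absolutely irreducible of dimension at least $2g-2b$. Every nonzero element of $V_\Q/V^\vee$ has a $\Gamma$-orbit of size at least $2g-2b$.
\end{lem}

\begin{proof}
The space $W_\ell$ is the image of $V/\ell V\to V^\vee/\ell V^\vee$. By Lemma~\ref{lem:discriminant}, the cokernel of this map has dimension at most $2b$. This gives the bound on the dimension.

The form $(\,,)$ is nondegenerate on $W_\ell$, and the vanishing cycles span $W_\ell$. So a nonzero $\Gamma$-stable subspace of $W_\ell\otimes\F_\ell^{\textup{al}}$ pairs nontrivially with some vanishing cycle. By (L2) it contains that cycle, and hence all of them.

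For the last claim we may pass to a multiple, so let $x\in V_\Q/V^\vee$ have prime order $\ell$. By (L1), there is a vanishing cycle $\delta$ with $(x,\delta)\notin\Z$. By (L2), the $\F_\ell$-span of the orbit of $x$ contains $\ell^{-1}\delta$. It therefore contains $(\ell^{-1}V+V^\vee)/V^\vee\simeq W_\ell$, so the orbit has at least $\dim W_\ell$ elements.
\end{proof}

We treat $\calA$ and its dual together. Let $(\calA',L',B',\Lambda')$ denote either $(\calA,L,B,\Lambda)$ or $(\calA^\vee,L^\vee,B^\vee,\Lambda^\vee)$. In both cases, $\pi$ gives an equivariant isomorphism
\begin{equation}\label{eq:constant}
\calA'_{\tors}\supset V^\vee/L'\xrightarrow{\ \sim\ }r^{-1}\Lambda/\Lambda'\subset B'_{\tors}.
\end{equation}
By \eqref{eq:r}, the group $r^{-1}\Lambda/\Lambda'$ contains $B'[n]$ and $(B')^{\led}$.

\begin{prop}\label{prop:torsion}
As $\Gal_{K(t)}$-modules, $\calA'[n]\simeq B'[n]\oplus W_n$ and $(\calA')^{\led}\simeq(B')^{\led}$. Moreover, $W_n/\ell W_n\simeq W_\ell$ for each prime $\ell\mid n$.
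\end{prop}

\begin{proof}
By \eqref{eq:r} we have $r\Lambda^\vee\subseteq n\Lambda$. So $\pi$ induces an equivariant surjection
\begin{equation}\label{eq:surj}
\calA'[n]=L'/nL'\longrightarrow\Lambda'/n\Lambda'=B'[n].
\end{equation}
The inverse of \eqref{eq:constant} gives an equivariant map in the other direction. Explicitly, it sends the class of $y\in\Lambda'$ to the class of $nx$, where $x\in V^\vee$ satisfies $\pi x=y/n$. It is therefore a section of \eqref{eq:surj}.

The kernel of \eqref{eq:surj} is $(V+nL')/nL'\simeq V/(V\cap nL')$. We claim that $V\cap nL'=V\cap nV^\vee$. Indeed, if $x\in V^\vee$ and $nx\in V$, then $n\pi x=0$. So $\pi x$ is represented by an element of $n^{-1}r\Lambda^\vee\subseteq\Lambda$, and $x\in L\subseteq L'$. Thus the kernel is $W_n$, for both choices of $L'$.

It follows that $W_n$ is free of rank $2g-2b$ over $\Z/n\Z$. The natural surjection $W_n/\ell W_n\to W_\ell$ is then an isomorphism, by the dimension bound in Lemma~\ref{lem:irreducible}.

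Finally, $2g-2b>d$. By Lemma~\ref{lem:irreducible}, a torsion point of $\calA'$ of degree at most $d$ has trivial image in $V_\Q/V^\vee$, so it lies in $V^\vee/L'$. Now \eqref{eq:constant} gives $(\calA')^{\led}\simeq(B')^{\led}$.
\end{proof}

\subsection{Proofs of the realization theorems}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Spread out $(\calA,\lambda)$ over a dense open subset $U\subseteq\A^1_K$. Suppose that fibers $A_1,\dots,A_k$ have been chosen, with $k\geqslant 0$. By (L3), Lemma~\ref{lem:typical} applies with $Y'=A_1\times\dots\times A_k$. Take $u$ as in Lemma~\ref{lem:HIT}, outside the resulting thin set. Then $A_{k+1}=\calA_u$ is typical and is not geometrically isogenous to any earlier $A_i$. It satisfies (a) and (c) by Proposition~\ref{prop:torsion} and Lemma~\ref{lem:irreducible}, and it satisfies (b) by \eqref{eq:kernel}.
\end{proof}

We are now free to work with products and twists. Note first that a finite Galois module $M$ killed by $e$ is both a submodule and a quotient of $Y[e]$ for some abelian variety $Y$ over $K$. Indeed, let $E$ be an elliptic curve over $K$ and let $K'$ split $M$ and $E[e]$. By Frobenius reciprocity, we can take $Y=\Res_{K'|K}E^k$ with $k$ large.

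The next lemma uses the kernel of the trace on a restriction of scalars, as in Howe \cite{Howe01}. Here the extension has symmetric rather than cyclic Galois group, which is what separates the variety from its dual.

\begin{lem}\label{lem:twist}
Let $Y$ be a nonzero abelian variety over $K$, let $e>\max(d,4)$, and let $Z\subseteq Y[e]$ be a Galois submodule. There is a nonzero abelian variety $Y_1$ over $K$ with $Y_1^{\led}\simeq(Y[e]/Z)^{\led}$. If $Z=0$, we can also arrange that $(Y_1^\vee)^{\led}=0$.
\end{lem}

\begin{proof}
Let $k=K(u_1,\dots,u_e)$, and let $k'$ be obtained from $k$ by adjoining a root of $x^e+u_1x^{e-1}+\dots+u_e$. Let $\mathcal Y$ be the kernel of the trace $\Res_{k'|k}Y\to Y$. Then
\[ \mathcal Y_{\tors}=\bigl\{(y_i)\in Y_{\tors}^e:\textstyle\sum_iy_i=0\bigr\}\quad\text{and}\quad\mathcal Y^\vee_{\tors}=(Y^\vee_{\tors})^e/Y^\vee_{\tors}, \]
and $\Gal_k$ acts through its quotient $\Gal_K\times S_e$. We embed $Z\subseteq Y[e]$ diagonally in $\mathcal Y$.

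A subgroup of $S_e$ of index less than $e$ contains the alternating group $A_e$. So a torsion point of $\mathcal Y/Z$ of degree at most $d$ is fixed by $A_e$. If $y\in\mathcal Y_{\tors}$ lifts this point, then $\sigma\mapsto\sigma y-y$ is a homomorphism $A_e\to Z$. It vanishes because $A_e$ is perfect. Hence $y$ is diagonal, so $y\in Y[e]$. This proves that $(\mathcal Y/Z)^{\led}=(Y[e]/Z)^{\led}$.

In the same way, a torsion point of $\mathcal Y^\vee$ fixed by $A_e$ lifts to a diagonal element, so it is zero. We conclude by applying Lemma~\ref{lem:HIT} to $\mathcal Y/Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Choose $e>\max(d,4)$ killing $M$, and write $M=Y[e]/Z$. Lemma~\ref{lem:twist} gives $Y_1$ with $Y_1^{\led}\simeq M$. Applying the lemma again, now to $Y_1$ and the zero submodule, gives $B_M$ with
\[ B_M^{\led}\simeq M\quad\text{and}\quad(B_M^\vee)^{\led}=0. \]
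Define $B_N$ in the same way, and apply Theorem~\ref{thm:transfer}(c) to $B=B_M\times B_N^\vee$ with any polarization.
\end{proof}

The proof of the corollary is a form of the weak lifting argument of Auslander--Ding--Solberg \cite{ADS}.

\begin{proof}[Proof of Corollary~\ref{cor:summand}]
If $A[n]=M\oplus M'$, then $\{x\in A[n^2]:nx\in M\}/M'$ is free over $\Z/n^2\Z$, and multiplication by $n$ identifies its reduction modulo $n$ with $M$.

Conversely, let $\widetilde M$ be a lift of $M$. Embed $\widetilde M$ in an abelian variety $Y$ and put $B=Y/n\widetilde M$. Multiplication by $n$ on $Y$ induces an equivariant map $B[n]\to n\widetilde M$. Its restriction to the submodule $\widetilde M/n\widetilde M\simeq M$ is an isomorphism. So $M$ is a direct summand of $B[n]$, and we apply Theorem~\ref{thm:transfer}(a).
\end{proof}

\section{Kernels of polarizations}\label{sec:kernels}

By two applications of Theorem~\ref{thm:transfer}(b), a symplectic module that is the kernel of some polarization is also one for a typical abelian variety of each large dimension. We may therefore ignore endomorphisms in this section.

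\subsection{Modules with a Lagrangian}

\begin{lem}\label{lem:orthogonal}
Every symplectic $\Gal_K$-module $D$ of odd order is an orthogonal direct summand of the kernel of a polarization over $K$.
\end{lem}

\begin{proof}
We write pairings additively. Let $\omega$ be the pairing on $D$, let $D^*$ be the Cartier dual, and put $n=\#D$. Embed $D$ in an abelian variety $Y$, with quotient map $\varphi\colon Y\to Y'$. On $X=Y\times(Y')^\vee$, consider the symmetric isogeny
\[ \nu\colon X\to X^\vee=Y^\vee\times Y',\qquad(y,z)\mapsto(\varphi^\vee z,\varphi y). \]
Its kernel is $D\oplus D^*$, with pairing $((x,\xi),(x',\xi'))\mapsto\xi'(x)-\xi(x')$. The map $x\mapsto(x,\tfrac12\omega(\cdot,x))$ is an isometric embedding of $D$ in $\ker\nu$.

Let $\mu$ be a polarization on $X$. For large $c$, the map $\nu_c=\nu+cn^2\mu$ is a polarization. The Riemann form of $cn^2\mu$ is integral on $n^{-1}H_1(X(\C),\Z)$, and $\ker\nu\subseteq X[n]$. Hence $\ker\nu\subseteq\ker\nu_c$, compatibly with the pairings. So $D$ is a nondegenerate submodule of $\ker\nu_c$, and therefore an orthogonal summand.
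\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernels}\textup{(a)}]
Let $(X,\nu_c)$ be as above and put $D_1=\ker\nu_c$. We use Zarhin's trick \cite{Zarhin}. The four squares theorem gives $\iota\in\mathrm M_4(\Z)$ with $\iota^{\mathsf T}\iota\equiv-1\pmod{\#D_1}$, and the graph $G_1$ of $\iota$ is a Lagrangian in $D_1^8$.

Write $D_1^8=D\perp D'$, and let $G$ be a Lagrangian of $D$. Inside $D_1^8$ we have $G^\perp/G=D'$, and the image $G'$ of $G_1\cap G^\perp$ is a Lagrangian of $D'$. The product polarization on $X^8$ descends to $X^8/G'$, where its kernel is $(G')^\perp/G'\simeq D$ \cite[\S 23]{Mumford}.
\end{proof}

\subsection{A reciprocity law}

Let $p$ be an odd prime and let $q\equiv-1\pmod p$ be prime. Put $F=\Q(\zeta_p)$ and let $F^+$ be its maximal real subfield, with rings of integers $\calO$ and $\calO^+$. In this subsection $\ell$ is a prime not dividing $pq$, and $\frakl$ is a prime of $F^+$ above $\ell$. A subscript $\frakl$ denotes completion, and lengths are taken over $\calO^+_\frakl$.

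In the inertia group of $\Q_q$, let $I_1$ be the preimage of the pro-$p$ part of the tame quotient. Let $I_0\subset I_1$ be the subgroup of index $p$ that contains wild inertia. Fix a generator $\tau$ of $I_1/I_0$ and a lift $\phi\in\Gal_{\Q_q}$ of arithmetic Frobenius. For a continuous representation $T$ of $\Gal_{\Q_q}$ on a finitely generated module over $\Z_\ell$ or $\Q_\ell$, put
\[ T^\natural=\{x\in T^{I_0}:(1+\tau+\dots+\tau^{p-1})x=0\}. \]
This is an $\calO$-module, with $\zeta_p$ acting as $\tau$. Since $\phi\tau\phi^{-1}=\tau^q=\tau^{-1}$, the action of $\phi$ on it is conjugate-linear. The pro-order of $I_1$ is prime to $\ell$. So the functor $T\mapsto T^\natural$ is exact, and $T^\natural$ is an orthogonal summand of $T$ for any inertia-invariant pairing.

For a polarized abelian variety $(A,\lambda)$ over $\Q_q$, define
\[ d_\frakl(\lambda)=\tfrac12\operatorname{length}\bigl((\ker\lambda)[\ell^\infty]^\natural\bigr)_\frakl. \]
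This is an integer, because the commutator pairing is perfect and alternating and $\calO^+$ acts by self-adjoint operators.

\begin{thm}\label{thm:reciprocity}
For every polarized abelian variety $(A,\lambda)$ over $\Q_q$, the class of the ideal $\prod_{\frakl\nmid pq}\frakl^{d_\frakl(\lambda)}$ in $\Cl(\calO^+[1/pq])\otimes\F_2$ is fixed by $\Gal(F^+\,|\,\Q)$.
\end{thm}

We first express the parity of $d_\frakl(\lambda)$ in terms of the rational Tate module. An \defi{admissible space} is a finite-dimensional symplectic $\Q_\ell$-vector space $U$ equipped with:
\begin{itemize}
\item an action of $F$ for which the adjoint of $c$ is $\bar c$; and
\item a conjugate-linear automorphism $\phi$ that multiplies the form by $q$.
\end{itemize}
We also require that $U$ contain a \defi{stable lattice}, meaning a $\Z_\ell$-lattice $T$ preserved by $\calO$ and $\phi^{\pm1}$. The form on $U_\frakl$ is the trace of a unique $F^+_\frakl$-bilinear alternating form. Let $d_\frakl(U)\in\Z/2\Z$ be the parity of the valuation of its Pfaffian in an $\calO^+_\frakl$-basis of $T_\frakl$.

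\begin{lem}\label{lem:parity}
The invariant $d_\frakl(U)$ is independent of $T$ and additive in orthogonal sums. If $U_0\subset U$ is isotropic and stable under $F$ and $\phi$, then $d_\frakl(U)=d_\frakl(U_0^\perp/U_0)$. Moreover, $d_\frakl((V_\ell A)^\natural)\equiv d_\frakl(\lambda)\pmod 2$.
\end{lem}

\begin{proof}
We use the following observation.
\begin{itemize}
\item[$(*)$] A finite $\calO_\frakl$-module that is isomorphic to its conjugate has even length.
\end{itemize}
Indeed, if $\frakl$ is inert in $F$, every finite $\calO_\frakl$-module has even length. If $\frakl$ splits, the two components of the module have the same length.

By $(*)$, the quotient of two nested stable lattices has even length at $\frakl$. Changing the lattice changes the valuation of the Pfaffian by this length, which proves independence. Additivity is clear.

In a basis adapted to $U_0\subset U_0^\perp$, the Pfaffian on $T$ is, up to sign, the Pfaffian on $(T\cap U_0^\perp)/(T\cap U_0)$ times the determinant of the pairing between $T\cap U_0$ and $T/(T\cap U_0^\perp)$. The valuation of this determinant is the relative length of two lattices in $U_0$ preserved by $\calO$ and $\phi^{\pm1}$. It is even by $(*)$.

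Finally, $F^+_\frakl$ is unramified over $\Q_\ell$, so dual lattices are the same for the $F^+_\frakl$-valued form and for its trace. For $T=(T_\ell A)^\natural$ we have $T^\vee/T\simeq(\ker\lambda)[\ell^\infty]^\natural$. The length of this module at $\frakl$ is twice the valuation of the Pfaffian.
\end{proof}

The link between different primes $\frakl$ comes from the following standard fact.

\begin{lem}\label{lem:pfaffian}
Let $X$ be a polarized abelian variety over $\F_q^{\textup{al}}$, and suppose that $F^+\subseteq\End^0(X)$ is fixed by the Rosati involution $\dagger$. Let $u=u^\dagger$ be an invertible element of $\End^0(X)$ that commutes with $F^+$. Then there is $\beta_u\in(F^+)^\times$ such that, for all $\frakl\nmid pq$, the $F^+_\frakl$-determinant of $u$ on $(V_\ell X)_\frakl$ is $\beta_u^2$.
\end{lem}

\begin{proof}
For $c\in F^+$ and $i\geqslant 0$, the trace of $cu^i$ on $V_\ell X$ is a rational number independent of $\ell$. Hence the $F^+_\frakl$-trace of $u^i$ lies in $F^+$ and is independent of $\frakl$. The same then holds for the coefficients of the characteristic polynomial of $u$. Since $u$ is self-adjoint for a symplectic form, this polynomial is the square of a monic polynomial over $F^+_\frakl$. The monic square root is unique, so it has coefficients in $F^+$. Take $\beta_u$ to be its constant term.
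\end{proof}

In particular, replacing the Weil pairing $\langle x,y\rangle$ by $\langle ux,y\rangle$ adds $\ord_\frakl\beta_u$ to the valuation of the Pfaffian.

\begin{proof}[Proof of Theorem~\ref{thm:reciprocity}]
We first pass to characteristic $q$, using the theory of semistable reduction \cite[Expos\'e IX]{SGA7}, \cite[Chapter II]{FC}. Choose a finite Galois extension of $\Q_q$ over which $A$ is semistable. Let $X_0$ be the maximal abelian quotient of the identity component of the geometric special fiber of the N\'eron model. For $\ell\neq q$, the toric part $U_0\subseteq V_\ell A$ is Galois-stable and isotropic, and $U_0^\perp/U_0=V_\ell X_0$. The induced form is the Weil pairing of a polarization on $X_0$ that does not depend on $\ell$.

By the N\'eron mapping property, $\Gal_{\Q_q}$ acts semilinearly on $X_0$. Thus inertia acts on $V_\ell X_0$ through a finite group of automorphisms of $X_0$. Likewise $\phi$ acts through an isogeny of $X_0$, namely the relative Frobenius followed by an isomorphism. These endomorphisms do not depend on $\ell$, and a power of $\phi$ is the Frobenius endomorphism of a model of $X_0$ over a finite field.

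The idempotent that defines $\natural$ therefore cuts out an abelian subvariety $X\subseteq X_0$ with $V_\ell X=(V_\ell X_0)^\natural$. By Lemma~\ref{lem:parity}, $d_\frakl(\lambda)\equiv d_\frakl(V_\ell X)$ for all $\frakl\nmid pq$. We may assume that $X\neq0$. Then $\End^0(X)$ contains $F$ and $\phi$, and
\[ c^\dagger=\bar c,\qquad\phi c=\bar c\phi,\qquad\phi^\dagger\phi=q\qquad(c\in F). \]
Put $\psi=\phi+\phi^\dagger$. This element is conjugate-linear, is fixed by $\dagger$, and commutes with $\phi$. Let $X_1$ be its image and $X_2$ the reduced identity component of its kernel. Since $\psi^\dagger=\psi$, these are complementary abelian subvarieties, and $V_\ell X=V_\ell X_1\perp V_\ell X_2$ as admissible spaces. We treat the two factors separately, and we may assume that the factor in question is nonzero.

On $X_1$, the element $\psi$ is invertible. The alternating form $\omega(x,y)=\langle\psi x,y\rangle$ satisfies
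\[ \omega(cx,y)=\langle\bar c\psi x,y\rangle=\omega(x,cy)\qquad(c\in F). \]
So $\omega$ is the trace of an alternating form that is bilinear over $F\otimes\Q_\ell$, and not just over $F^+\otimes\Q_\ell$. Let $T$ be a stable lattice on which $\omega$ is integral, and let $T^\omega$ be its dual with respect to $\omega$. Since $F$ is unramified at $\ell$, the structure theory of alternating forms gives $T^\omega/T\simeq Z\oplus Z$ for some finite $\calO$-module $Z$. The action of $\phi$ shows that $Z\oplus Z$ is isomorphic to its conjugate, and hence so is $Z$. By $(*)$, the length of $(T^\omega/T)_\frakl$ is divisible by $4$. Thus the Pfaffian of $\omega$ has even valuation, and Lemma~\ref{lem:pfaffian} gives
\begin{equation}\label{eq:X1}
d_\frakl(V_\ell X_1)\equiv\ord_\frakl\beta_\psi\pmod 2\qquad\text{for all }\frakl\nmid pq.
\end{equation}
So $X_1$ contributes the trivial class.

On $X_2$, we have $\phi^\dagger=-\phi$ and $\phi^2=-q$. So $X_2$ is supersingular, and $\End^0(X_2)$ is a central simple $\Q$-algebra by Tate \cite[Theorem 2]{Tate}. Its subalgebra $Q=F\oplus F\phi$ is a quaternion algebra over $F^+$. Let $\sigma\in\Gal(F\,|\,\Q)$, and extend $\sigma$ to an automorphism of $Q$ that fixes $\phi$. This automorphism commutes with $\dagger$. By the Skolem--Noether theorem, there is $w\in\End^0(X_2)^\times$ with $wxw^{-1}=\sigma(x)$ for all $x\in Q$. Applying $\dagger$ to this identity shows that $u=w^\dagger w$ commutes with $Q$.

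Now $w$ is an isometry from $V_\ell X_2$ with the form $\langle ux,y\rangle$ to $V_\ell X_2$ with its original form. It takes stable lattices to stable lattices, and it takes the component at $\frakl$ to the component at $\sigma\frakl$. Lemma~\ref{lem:pfaffian} gives
\begin{equation}\label{eq:X2}
d_{\sigma\frakl}(V_\ell X_2)\equiv d_\frakl(V_\ell X_2)+\ord_\frakl\beta_u\pmod 2\qquad\text{for all }\frakl\nmid pq.
\end{equation}
So the class contributed by $X_2$ is fixed by $\sigma$. Together, \eqref{eq:X1} and \eqref{eq:X2} prove the theorem.
\end{proof}

\subsection{Modules that are not kernels}

We now take $p=163$. Two subfields of $F=\Q(\zeta_{163})$ play a role. The quadratic subfield $k_2=\Q(\sqrt{-163})$ has class number $1$, and the cubic subfield $k_3\subset F^+$ has class number $4$ (Shanks \cite{Shanks}).

A Galois-invariant ideal class of $k_3$ is killed by $3$, because its cube is the class of a norm to $\Q$. So only the trivial class is invariant. It follows that $\Cl(k_3)\simeq(\Z/2\Z)^2$, and that the Hilbert class field $\mathcal H$ of $k_3$ has Galois group $A_4$ over $\Q$. In particular $\mathcal H\cap F=k_3$.

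Let $E$ be an elliptic curve over $\Q$ with geometric complex multiplication by the ring of integers $\calO_2$ of $k_2$. By the Chebotarev density theorem, there is a prime $q\equiv-1\pmod p$ that splits completely in $\mathcal H$ and at which $E$ has good reduction. This prime is inert in $k_2$. The ring class field of $k_2$ of conductor $q$ is cyclic of degree $q+1$ over $k_2$, totally ramified at $q$, and dihedral over $\Q$. Its subextension of degree $p$ gives a homomorphism
\[ \theta\colon\Gal_\Q\to\langle\zeta_p\rangle\rtimes\Gal(F\,|\,F^+) \]
that maps both $\Gal_{k_2}$ and the inertia group at $q$ onto $\langle\zeta_p\rangle$, and is surjective. Through $\theta$, the group $\Gal_\Q$ acts on $\calO$. We choose $\tau$ so that $\theta(\tau)=\zeta_p$.

\begin{cons}\label{cons:D}
For a prime $\frakl$ of $F^+$ above $\ell\nmid 2pq$, let
\[ D_\frakl=E[\ell]\otimes_{\calO_2}\calO/\frakl\calO \]
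with the diagonal action of $\Gal_\Q$.
\end{cons}

The action is well defined: an element of $\Gal_{k_2}$ acts $\calO_2$-linearly on both factors, and every other element acts conjugate-linearly on both.

\begin{proof}[Proof of Theorem~\ref{thm:kernels}\textup{(b)}]
The module $D_\frakl$ is free of rank one over $\calO/\frakl\calO$, so it has dimension $2$ over $\F_\frakl=\calO^+/\frakl$. We compute its determinant. An element $\sigma\in\Gal_{k_2}$ acts on $E[\ell]$ by a scalar $\chi(\sigma)\in\calO_2/\ell\calO_2$, and on $D_\frakl$ by $\chi(\sigma)\theta(\sigma)$. So its determinant is $\chi(\sigma)\overline{\chi(\sigma)}$, which is the value of the cyclotomic character. Complex conjugation acts by an involution that anticommutes with $\sqrt{-163}$, so its determinant is $-1$. Thus $\det D_\frakl$ is the cyclotomic character, and the trace to $\F_\ell$ of the determinant pairing makes $D_\frakl$ a symplectic module.

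Suppose that $D_\frakl\simeq\ker\lambda$ as $\Gal_{\Q_q}$-modules, for a polarized abelian variety $(A,\lambda)$ over $\Q_q$. Inertia at $q$ acts trivially on $E[\ell]$, so $D_\frakl^\natural=D_\frakl$ with its given $\calO$-module structure. The ideal in Theorem~\ref{thm:reciprocity} is therefore $\frakl$ itself.

The primes of $k_3$ above $p$ and $q$ are principal, and $\Cl(k_3)$ is killed by $2$. So the norm gives a Galois-equivariant map
\[ \Cl(\calO^+[1/pq])\otimes\F_2\to\Cl(k_3). \]
By Theorem~\ref{thm:reciprocity}, the norm of $\frakl$ has invariant class, and hence is principal. Since $[F^+:k_3]=27$, this norm is an odd power of the prime $\frakl\cap k_3$. So $\frakl\cap k_3$ is principal.

Consequently, $D_\frakl$ is not the kernel of a polarization whenever the Frobenius of $\ell$ has order $2$ in $\Gal(\mathcal H\,|\,\Q)\simeq A_4$. These primes have density $1/4$. If in addition $\ell\equiv\pm1\pmod{163}$, then $\F_\frakl=\F_\ell$. Since $\mathcal H\cap F^+=k_3$, the primes satisfying both conditions have density $\frac1{81}\cdot\frac34=\frac1{108}$.
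\end{proof}

\begin{remark}
The proof shows more than was stated: these modules are not kernels of polarizations even over $\Q_q$. On the other hand, by Lemma~\ref{lem:orthogonal} each of them is an orthogonal summand of a polarization kernel over $\Q$. The obstruction only prevents them from being the whole kernel.
\end{remark}

\section{Further analysis and discussion}\label{sec:further}

\subsection{Families with prescribed polarization type}

\begin{cor}\label{cor:types}
Let $d_1\mid d_2\mid\dots\mid d_b$ be positive integers. For every sufficiently large $g$, there is an abelian scheme of relative dimension $g$ over a dense open subset of $\PP^1_\Q$ with a polarization $\lambda$ of type $(1,\dots,1,d_1,\dots,d_b)$, such that every polarization of the geometric generic fiber is a multiple of $\lambda$.
\end{cor}

\begin{proof}
Let $B$ be a product of $b$ elliptic curves over $\Q$, with the product polarization of type $(d_1,\dots,d_b)$. Apply Construction~\ref{cons}. The type of $\lambda$ is given by \eqref{eq:kernel}. By (L3), the geometric generic fiber has endomorphism ring $\Z$, so its N\'eron--Severi group is cyclic. Since $g>b$, the polarization $\lambda$ is primitive, so it is a generator.
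\end{proof}

\subsection{Local self-duality and permutation representations}

For their surfaces with $\ell=2$, Frei--Honigs--Voight \cite[\S 3.1]{FHV} found by computer that the Galois sets $A[2]$ and $A^\vee[2]$ differ although the associated linear representations agree. The same happens for every prime, together with a failure of the local-global principle.

\begin{prop}\label{prop:hasse}
Let $\ell$ be prime. For every sufficiently large $g$, there are infinitely many typical abelian varieties $A$ of dimension $g$ over $K$ such that:
\begin{enumerate}[\upshape (i)]
\item $A[\ell]\simeq A^\vee[\ell]$ as Galois modules over every completion of $K$;
\item $A[\ell]$ and $A^\vee[\ell]$ are not isomorphic as $\Gal_K$-sets; and
\item their permutation representations over $\Q$ are isomorphic.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E$ be an elliptic curve over $K$ and put $K'=K(E[\ell])$. Choose a prime $p_1\equiv1\pmod{2\ell}$ unramified in $K'$, and let $K_1\subset\Q(\zeta_{p_1})$ have degree $\ell$. Choose a prime $p_2$ that is unramified in $K'$ and splits completely in $K_1(\zeta_{2\ell},p_1^{1/\ell})$, and let $K_2\subset\Q(\zeta_{p_2})$ have degree $\ell$. Then $p_1$ splits in $K_2$ and $p_2$ splits in $K_1$. So $K''=KK_1K_2$ has group $G\simeq(\Z/\ell\Z)^2$ over $K$, has only cyclic decomposition groups, and is linearly disjoint from $K'$ over $K$.

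Let $B$ be the kernel of the trace $\Res_{K''|K}E\to E$, and let $I\subset\F_\ell[G]$ be the augmentation ideal, with linear dual $I^*$. Theorem~\ref{thm:transfer} gives $A$ with
\[ A[\ell]\simeq(E[\ell]\otimes I)\oplus W\quad\text{and}\quad A^\vee[\ell]\simeq(E[\ell]\otimes I^*)\oplus W. \]
Every $\F_\ell$-representation of a cyclic $\ell$-group is a sum of unipotent Jordan blocks, so it is self-dual. This proves (i). It also shows that each element of $\Gal_K$ has equally many fixed points on $A[\ell]$ and $A^\vee[\ell]$, which proves (iii).

Finally, $I^G$ has dimension $1$, while $(I^*)^G=(I/I^2)^*$ has dimension $2$. Hence $\#A^\vee[\ell](K')=\ell^2\,\#A[\ell](K')$, which proves (ii).
\end{proof}

\subsection{Final remarks}

We end with three questions that these methods do not answer.

First, our dimensions grow with the prescribed data. In fixed dimension and over a fixed number field, the minimal degree of a polarization is expected to be bounded (see R\'emond \cite{Remond}), which would make $A[\ell]$ self-dual for all large $\ell$. We prove nothing toward this conjecture. Our results show that the growth of the dimension is the only price of realizing an arbitrary pair of torsion modules.

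Second, we do not control the rank of $A(K)$, which is the same for $A$ and $A^\vee$. It is natural to ask whether any two finitely generated abelian groups of equal rank are the Mordell--Weil groups of a typical abelian variety and its dual.

Third, Theorem~\ref{thm:kernels} stops short of classifying polarization kernels. The obstruction in Theorem~\ref{thm:reciprocity} involves all primes $\ell\nmid pq$ but only one completion of the ground field. We do not know whether a symplectic module that is the kernel of a polarization over every completion of $K$ must be one over $K$.

\end{document}
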